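\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Divisor Counts and Maximum Gonality]{Divisor Counts and the Maximum Gonality of a Curve over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber, Grantham, and Howe determined the pairs $(g,q)$ for which some curve of
genus $g \ge 3$ over $\FF_q$ has gonality $g+1$. We simplify their proof by
comparing the number of effective divisors with the class number, and by
evaluating the real Weil polynomial at $\pm 2\sqrt q$. Every nonexistence
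statement in even genus receives a short proof by hand. In odd genus the
simplification is partial. We remove the searches through curves of degree~$9$
and the analysis of polarizations, but we still quote two computations from
their paper, one in genus~$7$ and one in genus~$9$.
\end{abstract}
\maketitle

\section{Introduction}

All curves in this paper are smooth, projective, and geometrically connected,
unless they are described as plane models. The \emph{gonality} of a curve $C$
over $\FF_q$ is the least degree of a nonconstant function in $\FF_q(C)$.
F.\,K.~Schmidt showed that $C$ carries divisors of every degree, so
Riemann--Roch bounds the gonality by $g+1$, where $g$ is the genus. Faber,
Grantham, and Howe call $C$ \emph{excessive} when this bound is attained, and
they prove the following result \cite{FGH}.

\begin{theorem}[Faber--Grantham--Howe]
\label{thm:main}
Let $g \ge 3$, and let $q$ be a prime power. An excessive curve of genus $g$
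over $\FF_q$ exists in precisely the following cases\textup{:}
\begin{itemize}
\item $g = 3$, and either $q \le 23$ or $q \in \{29, 32\}$\textup{;}
\item $g = 4$ and $q \in \{2,3\}$.
\end{itemize}
In particular, the gonality is at most $g$ whenever $g \ge 5$.
\end{theorem}

The proof in \cite{FGH} begins with a machine enumeration of zeta functions by
Lauter's algorithm \cite{Lauter}. Genus~$6$ then takes a gluing argument and a
search through $2^{29}$ plane septics. Genus~$7$ takes a search through $2^{38}$
octics, followed by three searches in degree~$9$, the largest of size $2^{42}$.
Genus~$9$ takes the theory of kernels of polarizations of ordinary abelian
varieties. The cases $g \le 5$ rest on earlier papers, including exhaustive
searches in genus $4$ and $5$ over $\FF_4$ \cite{FG34}. We prove the next
theorem without any of this, and without a computer.

\begin{theorem}
\label{thm:hand}
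If there is an excessive curve of genus $g \ge 4$ over $\FF_q$, then either
$g \in \{4,5\}$ and $q \le 3$, or $g \in \{7,9\}$ and $q = 2$.
\end{theorem}

To pass from Theorem~\ref{thm:hand} to Theorem~\ref{thm:main}, we quote four
published results.
\begin{enumerate}
\item[(A)] A smooth plane quartic with no rational point exists over $\FF_q$
  exactly when $q \le 23$ or $q \in \{29,32\}$ \cite{HLT}.
\item[(B)] Over each of $\FF_2$ and $\FF_3$ there is an excessive curve of
  genus~$4$, and there is none of genus~$5$ \cite{FG2,FG34}.
\item[(C)] No excessive curve of genus~$7$ over $\FF_2$ that has a closed point
  of degree $2$ or $4$ is birational to a plane octic without rational points.
  This is the outcome of the search in \cite[\S6.1]{FGH}.
\item[(D)] An excessive curve of genus~$9$ over $\FF_2$ would have real Weil
  polynomial $(T+1)(T^4 - 2T^3 - 6T^2 + 10T + 1)^2$. This is the output of
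  Lauter's algorithm in \cite[\S3]{FGH}.
\end{enumerate}
Statements (A) and (B) predate \cite{FGH} and are quoted there as well.
Statements (C) and (D) are computations from \cite{FGH} itself, which we have
neither repeated nor managed to avoid. \emph{For the two pairs $(g,q) = (7,2)$
and $(9,2)$, then, our argument shortens the original proof but is not
independent of it.} Remark~\ref{rem:left} describes what stands in the way in
genus~$7$.

Our method has three parts.
\begin{enumerate}
\item On an excessive curve, distinct effective divisors of degree at most $g$
  are inequivalent. This bounds the class number from below
  (Section~\ref{sec:RR}).
\item Over $\FF_2$ and $\FF_4$, enough real eigenvalues of Frobenius produce two
  exact regular differentials, and hence a function of degree less than $g$
  (Section~\ref{sec:Cartier}).
\item The values of the real Weil polynomial $H$ and its derivatives at
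  $\pm 2\sqrt q$ are linear in the class number and the divisor counts. The
  Riemann hypothesis then yields inequalities. In the delicate cases these force
  the integer $H(2\sqrt2)H(-2\sqrt2)$ to vanish, so that (2) applies
  (Section~\ref{sec:RH}).
\end{enumerate}
Sections~\ref{sec:345}, \ref{sec:even}, and~\ref{sec:odd} apply these tools one
genus at a time.

Several ingredients have appeared elsewhere. The criterion involving divisors of
degree $g-2$ and its combination with the Weil bound come from \cite{FG2,FGH}.
Forms of the identity in Lemma~\ref{lem:identity}, and the use of the inequality
$H(2\sqrt q) \ge 0$, occur in work of Lachaud and Martin-Deschamps \cite{LMD} and
of Niederreiter and Xing \cite{NX}. Ballet, Le~Brigand, Ritzenthaler, and Rolland
\cite{BL,BRR} compare divisor counts with the class number in the opposite
direction, in order to find classes that are not effective. The link between
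exact differentials and divisors of degree $g-1$ in characteristic~$2$ can be
found in St\"ohr and Voloch \cite[Prop.~3.1]{SV}. Exploiting the integrality of a
norm is in the spirit of Serre's refinement of the Weil bound.

We end the introduction with notation. For a curve $C$ of genus $g \ge 3$ over
$\FF_q$, let $h$ be the class number, $K$ a canonical divisor, $A_n$ the number
of effective divisors of degree~$n$, and $a_n$ the number of closed points of
degree~$n$. Put $N_n = \#C(\FF_{q^n})$ and $M = 2\sqrt q$. The \emph{real Weil
polynomial} $H(T) = \prod_{j=1}^g (T - t_j) \in \ZZ[T]$ is defined by
\[
  Z(z) = \sum_{n \ge 0} A_n z^n = \frac{z^g H(z^{-1} + qz)}{(1-z)(1-qz)}.
\]
By Weil's theorem, every $t_j$ lies in $[-M,M]$. For $k \ge 1$, let $D_k$ be the
polynomial with $D_k(x + q/x) = x^k + (q/x)^k$. Then
$N_k = q^k + 1 - \sum_j D_k(t_j)$.

\section{Implications of the Riemann--Roch Theorem}
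\label{sec:RR}

We first translate excessiveness into numerical conditions.

\begin{lemma}
\label{lem:count}
Let $C$ be an excessive curve of genus $g \ge 3$ over $\FF_q$.
\begin{enumerate}
\item[(a)] $A_{g-2} = 0$. In particular, $N_n = 0$ for every $n$ dividing $g-2$.
\item[(b)] $A_{g-1} \le h$.
\item[(c)] If $2n \le g$, then $a_n^2 - a_n + 1 \le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ were effective of degree $g-2$, then $K-D$ would have degree $g$ and
$h^0(K-D) = h^0(D) + 1 \ge 2$. This proves (a).

Distinct effective divisors of degree at most $g$ cannot be linearly equivalent,
because their difference would be the divisor of a nonconstant function of degree
at most $g$. There are $h$ classes of each degree, so (b) follows.

For (c), consider the classes of $P-Q$, where $P \ne Q$ are closed points of
degree~$n$. They are nonzero. They are also distinct: if $P - Q \sim P' - Q'$,
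then $P + Q' = P' + Q$, and so $P = P'$ and $Q = Q'$.
\end{proof}

As in \cite[\S2]{FGH}, the equation $N_{g-2} = 0$ and the Weil bound give
$q^{g-2} < 4g^2$. Thus, for an excessive curve,
\begin{equation}
\label{eq:weil}
  g = 5 \implies q \le 4, \qquad\qquad
  g \ge 7 \implies q = 2 \text{ and } g \le 10.
\end{equation}

\section{Implications of the Cartier Operator}
\label{sec:Cartier}

The purpose of this section is to show that roots of $H$ at $M$ lower the
gonality.

\begin{lemma}
\label{lem:cartier}
Suppose that $q = 2$ and $H(M) = 0$, or that $q = 4$ and $(T-M)^2$ divides $H$.
Then $C$ has gonality at most $g-1$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $C$ over $\FF_4$, and let $\pi$ be its Frobenius
endomorphism. When $q = 2$, the hypothesis says that $T^2 - 8$ divides $H$. In
both cases, therefore, $2$ is an eigenvalue of $\pi$ of multiplicity at least~$4$.
Since $\pi$ is semisimple, $J$ contains an abelian subvariety $B$ of dimension at
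least~$2$ on which $\pi = 2$.

Write $F$ for relative Frobenius and $V$ for Verschiebung. On $B$ we have
\[
  F_{B^{(2)}} \circ F_B = \pi = 2 = V_B \circ F_B.
\]
Hence $V_B = F_{B^{(2)}}$, and this map has differential zero. So the differential
of $V_J$ has a kernel of dimension at least~$2$. Now $V_J$ is pullback of line
bundles along the Frobenius of the curve, and its differential is the Frobenius
map on $H^1(\mathcal{O})$. The latter is dual to the Cartier operator on regular
differentials, whose kernel consists of the exact ones \cite{Serre}. The
dimension of this kernel is the same over $\FF_q$ as over $\FF_4$.

Thus $C$ has two linearly independent regular differentials $df_1$ and $df_2$,
with $f_1, f_2 \in \FF_q(C)$. As $f_1$ is not a square, we can write
$f_2 = a^2 + b^2 f_1$ with $a, b \in \FF_q(C)$. Then $b^2 = df_2/df_1$ is
nonconstant of degree at most $2g-2$, so $b$ is nonconstant of degree at most
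$g-1$.
\end{proof}

\section{Implications of the Riemann Hypothesis}
\label{sec:RH}

We now express $H$ in terms of divisor counts and study it at $\pm M$.

\begin{lemma}
\label{lem:identity}
We have $H(T) = h + (T - q - 1)R(T)$, where
\[
  R(T) = A_{g-1} + \sum_{k=1}^{g-1} A_{g-1-k} D_k(T).
\]
\end{lemma}

\begin{proof}
Summing Riemann--Roch over the classes of degree $g-1+k$ gives
\[
  A_{g-1+k} = q^k A_{g-1-k} + h\,\frac{q^k-1}{q-1} \qquad (k \ge 1).
\]
Put $T = z^{-1} + qz$, so that $(1-z)(1-qz) = z(T-q-1)$. The displayed relation
says that $z^{1-g}Z(z) = R(T) + h/(T-q-1)$. By the definition of $H$, the left
side equals $H(T)/(T-q-1)$.
\end{proof}

Set $\alpha = (\sqrt q - 1)^2$ and $\beta = (\sqrt q + 1)^2$, so that
$\beta - \alpha = 2M$. Set $w_k = q^{k/2}A_{g-1-k}$ for $1 \le k \le g-1$. The
formula $D_k(M\cos\theta) = 2q^{k/2}\cos k\theta$ shows that
\begin{gather*}
  R(\pm M) = A_{g-1} + 2\sum (\pm1)^k w_k, \\
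  R'(M) = \frac{1}{\sqrt q}\sum k^2 w_k, \qquad
  R''(M) = \frac{1}{6q}\sum k^2(k^2-1) w_k.
\end{gather*}
The lemma gives
\begin{equation}
\label{eq:values}
\begin{aligned}
  H(M) &= h - \alpha R(M), &\qquad H'(M) &= R(M) - \alpha R'(M), \\
  H(-M) &= h - \beta R(-M), & H''(M) &= 2R'(M) - \alpha R''(M).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:roots}
If $N_1 = 0$, then
\[
  H'(M) \ge \frac{g}{M}H(M) \ge 0
  \qquad\text{and}\qquad
  H(M)H''(M) \le \Bigl(1 - \frac1g\Bigr)H'(M)^2.
\]
\end{lemma}

\begin{proof}
Both $H(M)$ and $H'(M)$ are nonnegative, so we may assume that $H(M) > 0$. Put
$r_j = 1/(M - t_j) > 0$. Since $\sum t_j = q+1$, the Cauchy--Schwarz inequality
gives
\[
  \frac{H'(M)}{H(M)} = \sum r_j \ge \frac{g^2}{gM - q - 1} \ge \frac{g}{M}.
\]
It also gives
$H''(M)/H(M) = (\sum r_j)^2 - \sum r_j^2 \le (1 - 1/g)(\sum r_j)^2$.
\end{proof}

In even genus, these values are controlled by a single quantity that involves
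neither $h$ nor $A_{g-1}$:
\[
  E = \frac{1}{\sqrt q}\Bigl(\beta \sum_{k \text{ odd}} w_k
      - \alpha \sum_k k^2 w_k\Bigr).
\]

\begin{proposition}
\label{prop:E}
Let $C$ be an excessive curve of even genus $g \ge 4$ over $\FF_q$.
\begin{enumerate}
\item[(a)] $E \ge 0$, and if $E = 0$ then $(T-M)^2$ divides $H$.
\item[(b)] $H(M)H''(M) \le E^2$.
\item[(c)] If $q = 2$, then $H''(M) \le E^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u = H'(M) - H(M)/(2M)$ and $v = H(-M)/(2M)$. By \eqref{eq:values},
\[
  u + v = \frac{\beta}{2M}\bigl(R(M) - R(-M)\bigr) - \alpha R'(M) = E.
\]
We have $v \ge 0$ because $g$ is even. Lemma~\ref{lem:roots} gives
$u \ge (1 - \frac{1}{2g})H'(M) \ge 0$, and hence $u^2 \ge H(M)H''(M)$. If $E = 0$,
then $u = 0$, which forces $H'(M) = H(M) = 0$. This proves (a) and (b).

Now let $q = 2$. Then $H(M)H(-M)$ is the norm of $H(M) \in \ZZ[\sqrt2]$. It is
nonnegative, and it is nonzero by Lemma~\ref{lem:cartier}, so it is at least~$1$.
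Since $H''(M) \ge 0$ and $u^2v \le \frac{4}{27}(u+v)^3$, we obtain
\[
  H''(M) \le H''(M)H(M)H(-M) \le 2Mu^2v \le \frac{16\sqrt2}{27}E^3 \le E^3.
  \qedhere
\]
\end{proof}

Our last inequality holds for both parities of $g$. Note that
$\alpha = 3 - 2\sqrt2$ and $\beta = 3 + 2\sqrt2 = 1/\alpha$ when $q = 2$.

\begin{proposition}
\label{prop:h}
If $C$ is an excessive curve of genus $g \ge 6$ over $\FF_2$, then
\[
  5h < \sum_k (23 - k^2) w_k.
\]
\end{proposition}

\begin{proof}
Since $g > 2M$, Lemma~\ref{lem:roots} gives $H'(M) \ge 2H(M)$. By
\eqref{eq:values}, this reads $2h \le (1 + 2\alpha)R(M) - \alpha R'(M)$.
Lemma~\ref{lem:count}(b) gives $R(M) \le h + 2\sum w_k$. Substituting and
multiplying by $\sqrt2\,\beta$, we find that
\[
  (4 + \sqrt2)\,h \le \sum_k (8 + 10\sqrt2 - k^2) w_k. \qedhere
\]
\end{proof}

\section{Curves of genus 3, 4, 5}
\label{sec:345}

In genus~$3$ we have nothing to add to \cite[\S4]{FGH}, and we recall the
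argument. An excessive curve is not hyperelliptic and has $N_1 = 0$, so it is a
smooth plane quartic without rational points. Conversely, such a quartic has no
function of degree $1$ or~$2$. It has none of degree~$3$ either: if $D$ were the
polar divisor of one, then $K - D$ would be equivalent to a rational point. So the
case $g = 3$ of Theorem~\ref{thm:main} is statement~(A).

The cases $g = 4$ and $g = 5$ follow from statement (B) and the next result.

\begin{theorem}
\label{thm:45}
If there is an excessive curve of genus $4$ or $5$ over $\FF_q$, then $q \le 3$.
\end{theorem}

\begin{proof}
Suppose that $g = 4$. Then $A_1 = A_2 = 0$, so $E = q(\beta - 9\alpha)$. The
inequality $E \ge 0$ says that $\sqrt q + 1 \ge 3(\sqrt q - 1)$, that is,
$q \le 4$. If $q = 4$, then $E = 0$, so $(T-4)^2$ divides $H$. This contradicts
Lemma~\ref{lem:cartier}.

Suppose that $g = 5$. By \eqref{eq:weil}, we need only exclude $q = 4$. Put
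$y_j = 4 - t_j \in [0,8]$ and $f(y) = y(6-y)^2$, so that
$f(y_j) = 16 - D_3(t_j)$. The equations $N_1 = N_3 = 0$ become
\[
  \sum y_j = 15, \qquad \sum f(y_j) = 15.
\]
We have $f > 15$ on $[\frac12, 4]$, and $f(y) \ge 30y$ on $[0,\frac12]$. So the
$y_j$ that are at most $4$ have sum at most $\frac12$. The others lie in $(4,8]$
and have sum between $14.5$ and $15$, so there are two or three of them.

The function $f$ is convex on $[4,8]$, with its minimum at~$6$. Two large terms
would therefore contribute at least $2f(7.25) > 15$. So there are three, and they
contribute at least $3f(5) = 15$. The remaining two $y_j$ must vanish. Once again
$(T-4)^2$ divides $H$, contrary to Lemma~\ref{lem:cartier}.
\end{proof}

\begin{remark}
Faber and Grantham found by machine that $H = (T-4)^2(T+1)^3$ in the last case
\cite[\S1]{FG34}. The isogeny class methods known to them did not exclude this
polynomial, and they relied on an exhaustive search instead.
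\end{remark}

\section{Curves of genus 6, 8, 10}
\label{sec:even}

Together with \eqref{eq:weil} and Theorem~\ref{thm:45}, the result of this section
completes the proof of Theorem~\ref{thm:hand}.

\begin{theorem}
No curve of genus $6$, $8$, or $10$ over a finite field is excessive.
\end{theorem}

Assume that $C$ is such a curve. When $q = 2$, the formulas of
Section~\ref{sec:RH} give $E = \sum e_k A_{g-1-k}$ and
$H''(M) = \sum c_k A_{g-1-k}$, where
\[
  e_k = \begin{cases}
    2^{(k-1)/2}(\beta - \alpha k^2) & k \text{ odd}, \\
    -2^{(k-1)/2}\alpha k^2 & k \text{ even},
  \end{cases}
  \qquad
  c_k = 2^{k/2}k^2\Bigl(\sqrt2 - \frac{\alpha(k^2-1)}{12}\Bigr).
\]
We will use the following bounds.
\begin{center}
\begin{tabular}{lrrrrrr}
\toprule
$k$ & $2$ & $3$ & $5$ & $6$ & $7$ & $9$ \\
\midrule
Upper bound for $e_k$ & $-0.97$ & $8.57$ & $6.16$ & $-34.9$ & $-20.62$ & $-129.1$ \\
Lower bound for $c_k$ & $10$ & $33$ & $151$ & & $403$ & \\
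\bottomrule
\end{tabular}
\end{center}

\subsection{Genus 6}

Here $A_1 = A_2 = A_4 = 0$, so only $w_2$ and $w_5$ can be nonzero. The
inequality $E \ge 0$ forces $\beta \ge 25\alpha$. This means that
$\sqrt q \le 3/2$, so $q = 2$. Proposition~\ref{prop:h} now shows that
$w_2 \ne 0$, so $A_3 \ge 1$. Hence $E \le 6.16 - 0.97 = 5.19$, and
\[
  E^3 < 140 < 151 \le H''(M).
\]
This contradicts Proposition~\ref{prop:E}(c). \qed

\subsection{Genus 8}

Here $q = 2$ and $A_1 = A_2 = A_3 = A_6 = 0$. Thus $A_4 = a_4$ and $A_5 = a_5$,
and
\[
  E \le 8.57a_4 - 0.97a_5 - 20.62, \qquad H''(M) \ge 403 + 33a_4 + 10a_5.
\]
Proposition~\ref{prop:E}(c) gives $E > 7$, so $a_4 \ge 4$.

Suppose that $a_4 = 4$. Then $h \ge 13$ by Lemma~\ref{lem:count}(c), and
Proposition~\ref{prop:h} gives $65 < 38a_5 - 96\sqrt2$. So $a_5 \ge 6$. But then
$E < 8$ and $H''(M) \ge 595 > 8^3$, contrary to Proposition~\ref{prop:E}(c).

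Suppose that $a_4 \ge 5$. From \eqref{eq:values} we get
\[
  \beta H(M) - \alpha H(-M) = 2Mh - 4(w_7 + w_3) = 4\sqrt2\,(h - 8 - 2a_4).
\]
Now $H(-M) \ge 0$ and $0 \le E \le 8.6(a_4 - 2)$, while $H(M) \le E^2/403$ by
Proposition~\ref{prop:E}(b). It follows that
\[
  h \le 8 + 2a_4 + 1.04\,H(M) \le 8 + 2a_4 + \tfrac15(a_4-2)^2 < a_4^2 - a_4 + 1.
\]
This contradicts Lemma~\ref{lem:count}(c). \qed

\subsection{Genus 10}

Here $q = 2$ and $A_1 = A_2 = A_4 = A_8 = 0$. Hence
$0 \le E \le 8.57A_6 - 34.9a_3 - 129.1$, and so
\begin{equation}
\label{eq:A6}
  A_6 > 15 + 4a_3.
\end{equation}
We will show that $N_6$ is too small for this to hold.

Put $x_j = t_j^2 - 4 \in [-4,4]$. The values of $D_2$, $D_4$, $D_6$, $D_8$ at
$t_j$ are $x_j$, $x_j^2 - 8$, $x_j^3 - 12x_j$, and $(x_j^2-8)^2 - 32$,
respectively. The equations $N_2 = N_4 = N_8 = 0$ therefore give
\begin{gather*}
  \sum x_j = 5, \qquad \sum x_j^2 = 97, \qquad \sum x_j^2(16 - x_j^2) = 63, \\
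  N_6 = 45 + \sum x_j(16 - x_j^2).
\end{gather*}
Call $x_j$ \emph{small} if $x_j^2 \le 8$, and \emph{large} otherwise. Let $m$ be
the number of large terms, and set
\[
  \sigma = \sum_{\text{small}} x_j, \qquad
  \delta = \sum_{\text{small}} x_j^2, \qquad
  \eta = \sum_{\text{large}} (16 - x_j^2).
\]
Then $8(\delta + \eta) \le 63$ and $16m + \delta - \eta = 97$. It follows that
$m = 6$ and $\delta = \eta + 1$, whence $\eta < 3.44$ and $\delta < 4.44$.

There are four small terms, so $|\sigma| \le 2\sqrt\delta < 4.22$. Each large term
has $|x_j| > 3.5$, so $\sum_{\text{large}} (4 - |x_j|) \le \eta/7.5 < 0.46$. Thus
$5 - \sigma$, the sum of the six large terms, is within $0.46$ of a multiple
of~$8$. Since $0.78 < 5 - \sigma < 9.22$, that multiple is $8$, and
$\sigma < -2.54$. Therefore
\[
  N_6 \le 45 + 16\sigma + \delta^{3/2} + 4\eta < 28.
\]
As $N_6 = 3a_3 + 6a_6$, we conclude that $a_3 + 2a_6 \le 9$. But then
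\[
  A_6 = a_6 + \tfrac12 a_3(a_3+1) \le \tfrac12(9 + a_3^2) \le 9 + 4a_3,
\]
which contradicts \eqref{eq:A6}. \qed

\section{Curves of genus 7 and 9}
\label{sec:odd}

Only $(g,q) = (7,2)$ and $(9,2)$ remain. This is the one section in which we use
the computations (C) and (D).

\subsection{Genus 7}

We show that statement (C) already covers every excessive curve, so that neither a
list of zeta functions nor a search in degree~$9$ is needed. The plane model is
the one from \cite[\S6.1]{FGH}. What we add is that a suitable divisor always
exists.

\begin{proposition}
An excessive curve $C$ of genus~$7$ over $\FF_2$ has a closed point of degree $2$
or $4$, and it is birational to a plane octic without rational points.
\end{proposition}

\begin{proof}
Since $A_1 = A_5 = 0$, Proposition~\ref{prop:h} gives
\[
  5h < 28A_2 + 40A_3 + 38A_4 - 104.
\]
We claim that $C$ has a reduced effective divisor $D$ of degree~$4$. If not, then
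$a_4 = 0$ and $a_2 \le 1$. If $a_2 = 1$, then $A_2 = A_4 = 1$, and $A_3 = 0$
because $A_5 = 0$; this makes the right side negative. If $a_2 = 0$, then
Lemma~\ref{lem:count}(c) gives $5(a_3^2 - a_3 + 1) < 40a_3 - 104$, which has no
real solution. The claim follows, and with it the first assertion.

We have $h^0(D) = 1$, so $|K-D|$ has dimension~$2$ and degree~$8$. It has no base
point, since the gonality is~$8$. It therefore maps $C$ onto a plane model $C'$ of
degree $2$, $4$, or~$8$. If $C'$ were a conic, or a quartic of geometric genus at
most~$2$, then $C$ would have gonality at most~$4$.

Suppose that $C'$ is a smooth quartic. The double cover $C \to C'$ is separable,
because the genera differ. The canonical class of $C'$ pulls back to $K - D$, so
the different of the cover is linearly equivalent to $D$, and hence equal to~$D$.
But the different of a separable double cover in characteristic~$2$ has even
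multiplicities, while $D$ is reduced.

So $C'$ is an octic birational to $C$. It has no rational point, as projection
from one would give a function of degree at most~$7$.
\end{proof}

By (C), there is no excessive curve of genus~$7$ over $\FF_2$.

\begin{remark}
\label{rem:left}
Counting divisors comes close to replacing (C). Of the $79$ polynomials that
Lauter's algorithm leaves in \cite[App.~B]{FGH}, only those numbered $1$, $2$,
$8$, $9$, and $11$ satisfy $A_6 \le h$.

Number~$1$ has $h = 9$ and $A_4 = a_4 = 8$, so exactly one class $L$ of degree~$4$
is not effective. The class $K - L$ then contains three effective divisors.
However, it is a sum of two classes of degree~$4$ in five unordered ways, only one
of which involves $L$. This produces four effective divisors, a contradiction.

The other four polynomials have $A_6 = h$, with $h = 9, 10, 11, 12$, respectively.
We do not know how to exclude them without a search.
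\end{remark}

\subsection{Genus 9}

By (D), an excessive curve of genus~$9$ over $\FF_2$ has $h = H(3) = 64$. The same
polynomial determines the numbers of closed points:
\[
  (a_1, \ldots, a_8) = (0, 4, 0, 0, 0, 8, 0, 18).
\]
An effective divisor of degree~$8$ is then a sum of four points of degree~$2$, a
sum of points of degrees $2$ and~$6$, or a single point. Hence
\[
  A_8 = \binom74 + 4 \cdot 8 + 18 = 85 > 64 = h,
\]
contrary to Lemma~\ref{lem:count}(b). This completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
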